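# A SHORT PROOF OF THE BAHADUR REPRESENTATION FOR SHORT-RANGE DEPENDENT LINEAR PROCESSES

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of Wu's Bahadur representation for sample quantiles of short-range dependent linear processes. A single almost sure bound of Bernstein type controls both the size and the oscillations of the empirical process, and no law of the iterated logarithm is invoked. The proof gives Kiefer's optimal rate under the weaker of Wu's two conditions on the coefficients. It also gives the uniform representation at the optimal rate.

**1. Introduction.** Consider the causal linear process

$$X_i=\sum_{j=0}^\infty a_j\varepsilon_{i-j},\qquad a_0=1, \tag{1}$$

where the innovations $\varepsilon_i$, $i\in\mathbb Z$, are independent and identically distributed (i.i.d.) and the series converges almost surely. Write $F$ and $f$ for the distribution function and density of $X_0$, and put $F_n(x)=n^{-1}\sum_{i=1}^n\mathbf 1_{X_i\le x}$. The population and sample quantiles of order $p\in(0,1)$ are $\xi_p=\inf\{x:F(x)\ge p\}$ and $\xi_{n,p}=\inf\{x:F_n(x)\ge p\}$. For independent observations, Bahadur [1] showed that $\xi_{n,p}$ is nearly a linear function of $F_n(\xi_p)$. Kiefer [8] sharpened the error to

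$$\xi_{n,p}=\xi_p+\frac{p-F_n(\xi_p)}{f(\xi_p)}+O_{\rm a.s.}\big[n^{-3/4}(\log\log n)^{3/4}\big] \tag{2}$$

and proved that this order is exact. He found the exact order of the error over a range of $p$ in [9].

Dependent observations were treated by Sen [11, 12] under $m$-dependence and mixing, and by Hesse [6] for linear processes. Wu ([13], Theorem 1) obtained (2) for short-range dependent (SRD) linear processes under a tail condition on the $a_j$. Under summability alone he obtained it with a logarithmic loss. Kulik [10] later reached the optimal uniform rate for faster decaying coefficients. Our aim is a simpler proof of Wu's theorem.

The proof in [13] uses seven lemmas and a proposition. It splits $F_n-F$ into a martingale and a differentiable remainder. The martingale is handled by Freedman's inequality on two nested grids. The remainder, and $F_n(\xi_p)$ itself, are handled by a law of the iterated logarithm (LIL) for stationary processes, which is quoted without proof; see [15] for that theory. When the tail condition fails, a separate argument based on a quoted maximal inequality replaces the LIL. One can now remove this case distinction, and the logarithmic loss, by quoting Cuny's LIL under Hannan's condition [3]. The main difficulty then still lies in the quoted theorem.

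We prove instead one inequality for the number of observations in an interval, valid simultaneously over any given sequence of intervals (Proposition 1). Applied to a half-line, it locates the sample quantile. Applied to dyadic intervals, it bounds the oscillations of $F_n-F$. The argument needs only three textbook facts, listed in Section 3, and it proves both parts of Wu's theorem at once.

The ingredients have earlier sources. Lemma 2 is a pointwise form of the coupling estimate in Lemma 3 of [13]. Splitting a sum into one martingale per lag and adding up maximal estimates is the method of [3] and of Lemma 3.2 in [14]. The exponential supermartingale in Lemma 1 is that of Bercu and Touati [2], and Giraudo [5] combined their inequality with the maximal ergodic theorem to obtain bounded LILs. The union bound over a geometric grid of exponents goes back to Darling and Robbins [4]; see also [7]. Dyadic chaining and the final inversion are classical. Our contribution is to arrange these devices so that one ergodic average controls all positive lags and all intervals together.

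Let $\mathcal F_i=\sigma(\ldots,\varepsilon_{i-1},\varepsilon_i)$, $\mathcal P_i\zeta=\mathbb E(\zeta|\mathcal F_i)-\mathbb E(\zeta|\mathcal F_{i-1})$ and $\|\zeta\|=(\mathbb E\zeta^2)^{1/2}$. Put $\beta_n=(n^{-1}\log\log n)^{1/2}$. We write $\zeta_n=O_{\rm a.s.}(r_n)$ when $\limsup|\zeta_n|/r_n<\infty$ almost surely. An assertion holds *eventually* if, with probability one, it holds for all $n$ beyond some random index. This index does not depend on any other variable in the assertion. The letter $C$ denotes a nonrandom positive constant that may change between occurrences.

Section 2 states the results and compares them with earlier ones. Section 3 contains the proofs.

**2. SRD processes.** As in [13], we suppose throughout that $\varepsilon_0$ has a distribution function $F_\varepsilon$ whose density satisfies

$$\sup_x\,[f_\varepsilon(x)+|f_\varepsilon'(x)|]\le K \tag{3}$$

for some finite $K\ge1$. Put $Y_i=X_i-\varepsilon_i$, which is $\mathcal F_{i-1}$-measurable. Then $f(x)=\mathbb Ef_\varepsilon(x-Y_0)$, so $f$ is bounded by $K$ and is $K$-Lipschitz. In particular, $F(\xi_p)=p$. The dependence condition is that, for some $\alpha>0$,

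$$\mathbb E|\varepsilon_0|^\alpha<\infty\qquad\text{and}\qquad\sum_{j=1}^\infty|a_j|^{\min(\alpha/2,1)}<\infty. \tag{4}$$

THEOREM 1. *Assume* (3), (4) *and $f(\xi_p)>0$. Then* (i) *there is a constant $C$ such that, with $\delta_n=C\beta_n/f(\xi_p)$, eventually*

$$F_n(\xi_p-\delta_n)<p<F_n(\xi_p+\delta_n)\qquad\text{and}\qquad|\xi_{n,p}-\xi_p|\le\delta_n, \tag{5}$$

*and* (ii) *the representation* (2) *holds.*

REMARK 1. Theorem 1 contains both parts of Theorem 1 in [13]. Part (a) there asserts (i) and (ii) when the summability in (4) is replaced by

$$\sum_{j=n}^\infty|a_j|^{\min(\alpha/q,1)}=O(\log^{-1/q}n)\qquad\text{for some }q>2. \tag{6}$$

Condition (6) forces $a_j\to0$, and $\min(\alpha/q,1)\le\min(\alpha/2,1)$. Hence it implies the summability in (4).

Part (b) there assumes (4). It asserts (i) with $n^{-1/2}(\log n)^{3/2}\log\log n$ in place of $\beta_n$, and (ii) with the error $n^{-3/4}(\log n)^{3/4}\log\log n$. Both sequences are larger than ours and $F_n$ is nondecreasing, so part (b) follows too.

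EXAMPLE 1. Let $\varepsilon_0$ have finite variance and satisfy (3), and let $a_j=j^{-1}(\log j)^{-1}(\log\log j)^{-2}$ for $j\ge3$. Then $\sum_{j\ge n}a_j$ has order $1/\log\log n$, so (6) fails for every $\alpha$ and $q$. Since (4) holds with $\alpha=2$, we still have (2) whenever $f(\xi_p)>0$.

The same estimates give a representation that is uniform in $p$.

THEOREM 2. *Assume* (3), (4) *and $\inf_{p_0\le p\le p_1}f(\xi_p)>0$, where $0<p_0<p_1<1$. Then* (i) $\sup_{p_0\le p\le p_1}|\xi_{n,p}-\xi_p|=O_{\rm a.s.}(\beta_n)$ *and* (ii)

$$\sup_{p_0\le p\le p_1}\left|\xi_{n,p}-\xi_p-\frac{p-F_n(\xi_p)}{f(\xi_p)}\right|=O_{\rm a.s.}\big[n^{-3/4}(\log n)^{1/2}(\log\log n)^{1/4}\big]. \tag{7}$$

REMARK 2. The rate in (7) is exact for independent observations [9]. Theorem 2 of [13] also requires a bounded $f_\varepsilon''$, and its error is larger by a power of $\log n$. Remark 6 there attributes this loss to the lack of a uniform LIL; the bound needed is (19) below.

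Kulik [10] obtained the rate (7) assuming finite variance, a bounded $f_\varepsilon''$ and a decay condition which for $a_j=j^{-\kappa}$ means $\kappa>5/2$. With finite variance, (4) requires only $\kappa>1$. We do not treat Kulik's weighted result on $(0,1)$, or the long-range dependent and nonlinear models of [13].

**3. Proofs of Theorems 1 and 2.** Conditions (3) and (4) are in force from now on. We use the following standard facts.

(A) A nonnegative supermartingale with $W_0=1$ satisfies $\mathbb P(\sup_nW_n>c)\le1/c$ for $c>0$ (Ville's inequality).

(B) If $\zeta$ is bounded, then $\mathbb E(\zeta|\mathcal F_{-j})\to\mathbb E\zeta$ almost surely as $j\to\infty$ (reverse martingale convergence and the zero–one law).

(C) If $U_i=g(\ldots,\varepsilon_{i-1},\varepsilon_i)$ is integrable, then $n^{-1}\sum_{i=1}^nU_i\to\mathbb EU_0$ almost surely (the ergodic theorem).

An *interval* will mean a set $I=(x,y]$ with $-\infty\le x<y<\infty$. For such a set let

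$$w(I)=\min(y-x,1),\qquad S_n(I)=\sum_{i=1}^n[\mathbf 1_{X_i\in I}-\mathbb P(X_0\in I)].$$

Sections 3.1 and 3.2 bound $S_n(I)$. The rest of the argument is deterministic.

3.1. *Two preliminary estimates.*

LEMMA 1. *For each $m\ge1$, let $D_i(m)$, $i\ge1$, be square integrable martingale differences for a filtration $(\mathcal G_i)_{i\ge0}$. Put*

$$M_n(m)=\sum_{i=1}^nD_i(m),\qquad V_n(m)=\sum_{i=1}^n\big\{D_i^2(m)+\mathbb E[D_i^2(m)|\mathcal G_{i-1}]\big\}.$$

*There is a random variable $Z\ge0$ with $\mathbb EZ\le6$ such that, for all integers $n,m,k\ge1$,*

$$|M_n(m)|\le2^{-k}V_n(m)+2^k[2\log(mk)+Z]. \tag{8}$$

PROOF. For real $x$ we have $0<1-x+x^2/2\le e^{-x+x^2/2}$ and $(1-x+x^2/2)(1+x+x^2/2)=1+x^4/4\ge1$. Hence $e^{x-x^2/2}\le1+x+x^2/2$. For $D=D_i(m)$ and real $\lambda$, it follows that

$$\mathbb E(e^{\lambda D-\lambda^2D^2/2}|\mathcal G_{i-1})\le1+\tfrac12\lambda^2\mathbb E(D^2|\mathcal G_{i-1})\le\exp\big[\tfrac12\lambda^2\mathbb E(D^2|\mathcal G_{i-1})\big].$$

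So $\exp[\lambda M_n(m)-\lambda^2V_n(m)/2]$, $n\ge0$, is a supermartingale. Define

$$Z=\sup_{n\ge0,\ m,k\ge1}\big[2^{-k}|M_n(m)|-\tfrac124^{-k}V_n(m)-2\log(mk)\big].$$

Then (8) holds, and taking $n=0$, $m=k=1$ shows that $Z\ge0$. By (A) with $\lambda=\pm2^{-k}$,

$$\mathbb P(Z>t)\le2e^{-t}\sum_{m,k\ge1}(mk)^{-2}\le6e^{-t}.$$

Integrating over $t>0$ gives $\mathbb EZ\le6$. □

Let $\varepsilon'$ be a copy of $\varepsilon_0$ independent of all the innovations. For $j\ge1$ define

$$u_j(x)=\mathbb E\min(1,|a_j(x-\varepsilon')|),\qquad\theta_j=\|u_j(\varepsilon_0)\|.$$

LEMMA 2. *The sum $\Theta=\sum_{j\ge1}\theta_j$ is finite. For every interval $I$, $i\in\mathbb Z$ and $j\ge1$, almost surely*

$$\mathbb P(X_i\in I|\mathcal F_{i-1})\le Kw(I),\qquad|\mathcal P_{i-j}\mathbf 1_{X_i\in I}|\le Kw(I)\,u_j(\varepsilon_{i-j}). \tag{9}$$

PROOF. Let $\gamma=\min(\alpha,2)$. Jensen's inequality and $\min(1,x^2)\le|x|^\gamma$ give $\theta_j^2\le|a_j|^\gamma\,\mathbb E|\varepsilon_0-\varepsilon'|^\gamma$. Thus $\Theta<\infty$ by (4).

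For $I=(x,y]$ we have $\mathbb P(X_i\in I|\mathcal F_{i-1})=h(Y_i)$, where $h(v)=F_\varepsilon(y-v)-F_\varepsilon(x-v)$. By (3), $0\le h\le Kw(I)$ and $|h'|\le Kw(I)$. This proves the first bound in (9), and also

$$|h(v)-h(v')|\le Kw(I)\min(1,|v-v'|).$$

Let $Y_i'=Y_i-a_j\varepsilon_{i-j}+a_j\varepsilon'$. By independence, $\mathbb E[h(Y_i)|\mathcal F_{i-j-1}]=\mathbb E[h(Y_i')|\mathcal F_{i-j}]$. Therefore

$$\mathcal P_{i-j}\mathbf 1_{X_i\in I}=\mathcal P_{i-j}h(Y_i)=\mathbb E[h(Y_i)-h(Y_i')|\mathcal F_{i-j}].$$

The last two displays give the second bound. □

3.2. *An almost sure Bernstein bound.*

PROPOSITION 1. *Let $I_1,I_2,\ldots$ be nonrandom intervals and let $t_{n,m}=\log m+\log\log n$. Then eventually, for all $m\ge1$,*

$$|S_n(I_m)|\le C\Big[\sqrt{n\,w(I_m)\,t_{n,m}}+t_{n,m}\Big], \tag{10}$$

*where $C$ depends only on $K$ and $\Theta$.*

PROOF. Write $w=w(I_m)$. All indices below range over countable sets, so one null set can be discarded for all of them. By telescoping and (B),

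$$S_n(I_m)=\sum_{j=0}^\infty M_{n,j}(m),\qquad M_{n,j}(m)=\sum_{i=1}^n\mathcal P_{i-j}\mathbf 1_{X_i\in I_m}. \tag{11}$$

For each lag $j$, the $M_{n,j}(m)$ are martingales for the filtration $\mathcal G_n=\mathcal F_{n-j}$. We apply Lemma 1 once for each lag and call the resulting variable $Z_j$.

For $j=0$ the differences are $D_i=\mathbf 1_{X_i\in I_m}-\pi_i$, where $\pi_i=\mathbb P(X_i\in I_m|\mathcal F_{i-1})\le Kw$. We have $D_i^2\le|D_i|\le D_i+2\pi_i$ and $\mathbb E(D_i^2|\mathcal F_{i-1})\le\pi_i$. Hence $V_n(m)\le|M_{n,0}(m)|+3Knw$. Since $2^{-k}\le1/2$, the term $|M_{n,0}(m)|$ can be absorbed in the left side of (8), giving

$$|M_{n,0}(m)|\le6K2^{-k}nw+2^{k+1}[2\log(mk)+Z_0]. \tag{12}$$

Lags $j\ge1$ with $\theta_j=0$ contribute nothing, by (9), and we omit them. For every other $j\ge1$, apply Lemma 1 to $M_{n,j}(m)/\theta_j$. Since $\varepsilon_{i-j}$ is independent of $\mathcal G_{i-1}$, (9) gives

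$$V_n(m)\le K^2w^2\sum_{i=1}^n[\theta_j^{-2}u_j^2(\varepsilon_{i-j})+1].$$

Multiplying (8) by $\theta_j$, summing over $j$ and using $w^2\le w$, we obtain

$$\sum_{j\ge1}|M_{n,j}(m)|\le K^22^{-k}w\sum_{i=1}^nU_i+2^k\Big[2\Theta\log(mk)+\sum_{j\ge1}\theta_jZ_j\Big], \tag{13}$$

where $U_i=\sum_{j\ge1}[\theta_j^{-1}u_j^2(\varepsilon_{i-j})+\theta_j]$.

Neither $U_i$ nor $Z_j$ depends on $m$ or $k$. Since $\mathbb EU_i=2\Theta$, (C) shows that eventually $\sum_{i=1}^nU_i\le(2\Theta+1)n$. The variable $Z_0+\sum_{j\ge1}\theta_jZ_j$ has mean at most $6(1+\Theta)$, so it is finite and eventually smaller than $\log\log n$. By (11)–(13), eventually, for all $m,k\ge1$,

$$|S_n(I_m)|\le C\big\{2^{-k}nw+2^k[\log(mk)+\log\log n]\big\}. \tag{14}$$

It remains to choose $k$. Let $n\ge40$ and $t=t_{n,m}$, so that $t\ge1$. Take the least $k\ge1$ with $4^kt\ge nw$. Then $2^{-k}nw\le\sqrt{nwt}$. Moreover, either $k=1$ or $4^{k-1}t<nw\le n$. In both cases $2^kt\le2t+2\sqrt{nwt}$ and $k\le1+\log_4n\le\log n$. The last inequality gives $\log(mk)\le t$, and so (14) yields (10). □

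REMARK 3. The normalized differences $\theta_j^{-1}\mathcal P_{i-j}\mathbf 1_{X_i\in I}$ need not be bounded uniformly in $j$, which obstructs a direct use of Freedman's inequality. Lemma 1 uses their squares instead. These are summed over the lags before any limit in $n$ is taken, and their sum is controlled by the integrable sequence $U_i$. This is why neither truncation nor a tail condition such as (6) is needed.

3.3. *Oscillations of $F_n-F$.* Let $G_n(x)=n[F_n(x)-F(x)]$. Fix an origin $z\in\mathbb R$. The dyadic intervals of level $l\ge0$ are $J_{l,r}=(z+r2^{-l},z+(r+1)2^{-l}]$, $r\in\mathbb Z$.

LEMMA 3. *Eventually*

$$|G_n(z)|\le C\sqrt{n\log\log n} \tag{15}$$

*and, whenever $2^l\le n$, $|r|\le n$ and $x,y$ lie in the closure of $J_{l,r}$,*

$$|G_n(x)-G_n(y)|\le C\big[\sqrt{n2^{-l}\tau}+\log^2n\big],\qquad\tau=\log(|r|+1)+\log\log n. \tag{16}$$

PROOF. Apply Proposition 1 to the sequence that starts with $I_1=(-\infty,z]$ and then lists the $J_{l,r}$ by increasing $l+|r|$. The case $m=1$ gives (15). Exactly $(v+1)^2$ pairs satisfy $l+|r|\le v$, so $J_{l,r}$ has index at most $(l+|r|+2)^2$.

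Let $l,r$ be as in (16), and let $N=\lceil\log_2n\rceil$. If $1\le k\le N$ and $J_{l+k,s}\subset J_{l,r}$, then $l+k\le2N$ and $|s|+1\le2^k(|r|+1)$. The index $m$ of $J_{l+k,s}$ is therefore at most $[(2N+2)2^k(|r|+1)]^2$, so $t_{n,m}\le C(\tau+k)$. Since $\tau+k\le C\log n$, (10) gives

$$|S_n(J_{l+k,s})|\le B_k:=C\big[\sqrt{n2^{-l-k}(\tau+k)}+\log n\big].$$

Let $x_0$ be the left endpoint of $J_{l,r}$. A binary expansion of $2^l(x-x_0)\in[0,1]$ partitions $(x_0,x]$ into at most one dyadic interval of each level $l+1,\ldots,l+N$ and a remainder $R$. The remainder, which may be empty, lies in a dyadic interval $J'\subset J_{l,r}$ of level $l+N$. Counts and probabilities both increase with the set, so

$$|S_n(R)|\le|S_n(J')|+n\mathbb P(X_0\in J')\le B_N+K.$$

Hence

$$|G_n(x)-G_n(x_0)|\le2\sum_{k=1}^NB_k+K\le C\big[\sqrt{n2^{-l}\tau}+\log^2n\big],$$

because $\tau+k\le\tau(1+k)$ for large $n$ and $\sum_k2^{-k/2}\sqrt{1+k}<\infty$. The same bound holds for $y$, and (16) follows. □

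3.4. *Proofs.* Since $f$ is $K$-Lipschitz, for all $p$ and $u$,

$$|F_n(\xi_p+u)-F_n(\xi_p)-uf(\xi_p)|\le n^{-1}|G_n(\xi_p+u)-G_n(\xi_p)|+Ku^2. \tag{17}$$

PROOF OF THEOREM 1. Take $z=\xi_p$. By (15) there is a constant $A$ such that eventually $|F_n(\xi_p)-p|\le A\beta_n$. Put $\delta_n=(A+1)\beta_n/f(\xi_p)$, and choose the integer $l$ with $\delta_n\le2^{-l}<2\delta_n$. For large $n$ we have $1\le2^l\le n$.

The closures of $J_{l,-1}$ and $J_{l,0}$ both contain $\xi_p$, and together they cover $[\xi_p-\delta_n,\xi_p+\delta_n]$. For these two intervals $\tau\le2\log\log n$. By (16), the right side of (17) is eventually at most $C(\beta_n\sqrt{\delta_n}+n^{-1}\log^2n+\delta_n^2)$ for $|u|\le\delta_n$. Thus eventually

$$\sup_{|u|\le\delta_n}|F_n(\xi_p+u)-F_n(\xi_p)-uf(\xi_p)|\le\rho_n, \tag{18}$$

where $\rho_n=C\beta_n^{3/2}=Cn^{-3/4}(\log\log n)^{3/4}$.

Now put

$$u_\pm=\frac{p-F_n(\xi_p)\pm2\rho_n}{f(\xi_p)}.$$

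As $2\rho_n\le\beta_n$ for large $n$, eventually $|u_\pm|\le\delta_n$. Then (18) gives

$$F_n(\xi_p+u_-)\le p-\rho_n<p<p+\rho_n\le F_n(\xi_p+u_+).$$

Since $F_n$ is nondecreasing, we obtain (5) and $u_-\le\xi_{n,p}-\xi_p\le u_+$. The last inequalities give (2). □

PROOF OF THEOREM 2. Take $z=0$ and an integer $b$ with $[\xi_{p_0}-1,\xi_{p_1}+1]\subset[-b,b]$. By (15), and by (16) with $l=0$ and $-b\le r<b$, there is a constant $A$ such that eventually

$$\sup_{|x|\le b}|F_n(x)-F(x)|\le A\beta_n. \tag{19}$$

Put $\delta_n=(A+1)\beta_n/\inf_{p_0\le p\le p_1}f(\xi_p)$, and again choose $l$ with $\delta_n\le2^{-l}<2\delta_n$. Let $n$ be large, $p\in[p_0,p_1]$ and $|u|\le\delta_n$. The segment from $\xi_p$ to $\xi_p+u$ is covered by the closures of two adjacent intervals $J_{l,r}$ with $|r|\le b2^l\le n$. For these intervals $\tau\le2\log n$. By (16) and (17), eventually (18) holds for all $p\in[p_0,p_1]$, now with

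$$\rho_n=C\sqrt{n^{-1}\beta_n\log n}=Cn^{-3/4}(\log n)^{1/2}(\log\log n)^{1/4}.$$

Define $u_\pm$ as before. Since $\rho_n=o(\beta_n)$, (19) shows that eventually $|u_\pm|\le\delta_n$ for all $p\in[p_0,p_1]$. Then (18) yields $u_-\le\xi_{n,p}-\xi_p\le u_+$ for all these $p$, which proves (i) and (7). □
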